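\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\title[The invariance principle for series with bounded gaps]{\bf On the almost sure invariance principle for trigonometric series with bounded gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trigonometric sums $\sum_{k\le N}\cos 2\pi n_kx$ can satisfy the central limit theorem (CLT) and the law of the iterated logarithm (LIL) even when $(n_k)_{k\ge1}$ has bounded gaps. We determine where this analogy with independent random variables ends. For no sequence of polynomial growth can the sums be approximated by a Wiener process with error $o(\sqrt N)$, while under every superpolynomial growth bound there is a sequence for which they can. The optimal error $O(\sqrt N)$ is attained by an explicit sequence with $n_{k+1}-n_k\in\{1,2\}$, defined by Jacobi symbols. This sequence satisfies the CLT and the LIL, which solves a problem mentioned by Aistleitner and Fukuyama. We also find the optimal error for faster growth, for sums $\sum f(n_kx)$ and for the empirical process of $(\langle n_kx\rangle)_{k\ge1}$. For growth $\exp(k^\beta)$, $0<\beta<1$, it is of order $N^{(1-\beta)/2}$ and $N^{(1-\beta)/2}(\log N)^{3/2}$, respectively.
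\end{abstract}

\maketitle

\section{Introduction and statement of results}

A classical principle of harmonic analysis says that the functions $\cos2\pi n_kx$, regarded as random variables on the unit interval, are almost independent when the integers $n_k$ grow quickly. Under Hadamard's condition $n_{k+1}/n_k\ge q>1$ they obey the CLT (Salem--Zygmund, 1947) and the LIL (Erd\H os--G\'al, 1955). A much stronger form of the principle is the \emph{almost sure invariance principle}: on an enlarged probability space there is a Wiener process $W$ such that
\begin{equation}\label{asip}
\sum_{k=1}^N\cos2\pi n_kx=\sigma W(N)+o(\sqrt N)\qquad\text{a.s.}
\end{equation}
for some $\sigma>0$. This relation contains the CLT, the LIL and their functional versions. It holds under Hadamard's condition, and even if $n_{k+1}/n_k\ge1+ck^{-\alpha}$ with $\alpha<1/2$; see \cite{be75,ps,tak}, and \cite{fu01} for further results.

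For the CLT and the LIL alone, no rapid growth is needed. Salem and Zygmund \cite{sz} proved both for $\sum\pm\cos2\pi kx$, for almost all choices of signs. Berkes \cite{be79} obtained the CLT for sequences whose gaps grow arbitrarily slowly. Bobkov and G\"otze \cite{bg} showed that bounded gaps force the limiting variance below $1/2$, and Fukuyama \cite{fu10,fu11} showed that every such variance occurs. Aistleitner and Fukuyama \cite{af1,af2} proved that with gaps $1$ and $2$ the limsup in the LIL can take any value. All these constructions are random, and it was pointed out in \cite{af2} that no explicit slowly growing sequence satisfying the CLT or the LIL was known.

These results suggest that, apart from the size of the variance, a well chosen sequence with bounded gaps can imitate independence in every respect. In the present paper we show that it cannot. We determine how good the imitation can be, and we reach this limit with an explicit sequence.

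Throughout, $(n_k)_{k\ge1}$ is a strictly increasing sequence of positive integers. We write $\langle\cdot\rangle$ for the fractional part and $\|\cdot\|$ for the $L^2(0,1)$ norm. We put $e(x)=\exp(2\pi\mathrm ix)$ and $\I_t(x)=\mathbf 1_{[0,t)}(\langle x\rangle)-t$. The letter $f$ denotes a real function with
$$
f(x+1)=f(x),\qquad\int_0^1f(x)\,dx=0,\qquad\textup{Var}_{[0,1]}f<\infty,\qquad\|f\|>0.
$$
A \emph{Kiefer process} $\K(s,t)$, $s\ge0$, $0\le t\le1$, is a continuous centered Gaussian process with covariance $\min(s,s')(\min(t,t')-tt')$. All processes are defined on an \emph{extension} of the unit interval, that is, on a probability space which also carries a uniformly distributed point $x$. The joint law of $x$ and the process is arbitrary. We study the errors
\begin{align*}
\Delta_N(\sigma)&=\sup_{0\le s\le N}\Big|\sum_{k\le s}f(n_kx)-\sigma W(s)\Big|,\\
\Delta_N^*(\sigma)&=\sup_{0\le s\le N}\ \sup_{0\le t\le1}\Big|\sum_{k\le s}\I_t(n_kx)-\sigma\K(s,t)\Big|.
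\end{align*}
Restricting $s$ to the integers changes them only by $O(\log N)$, almost surely.

\begin{theorem}\label{th1}
There is an absolute constant $c>0$ with the following property. Suppose that $n_N\le N^\gamma$ for infinitely many $N$. Then for every $f$, every $\sigma>0$ and every Wiener process we have
$$
\limsup_{N\to\infty}\frac{\Delta_N(\sigma)}{\sqrt N}\ge\frac{c\,\sigma}{\sqrt\gamma}\qquad\text{a.s.},
$$
and $\Delta_N(\sigma)/\sqrt N$ does not tend to zero in probability. The same holds for $\Delta^*_N(\sigma)$.
\end{theorem}

To show that the order $\sqrt N$ is attained, let $p_j$ be the smallest prime exceeding $2^{j^2}$. Put $a_1=1$ and, using the Jacobi symbol,
\begin{equation}\label{an}
a_n=\left(\frac{n}{p_{j+1}p_{j+2}}\right)\qquad\text{for }4^{(j-1)^2}<n\le4^{j^2},\quad j\ge1.
\end{equation}

\begin{theorem}\label{th2}
Let $(n_k)_{k\ge1}$ consist of the odd positive integers and the numbers $2n$ with $a_n=1$, so that $n_{k+1}-n_k\in\{1,2\}$. Then there is a Wiener process such that
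$$
\sum_{k=1}^N\cos2\pi n_kx=\frac{W(N)}{\sqrt{12}}+O(\sqrt N)\qquad\text{a.s.}
$$
In particular,
$$
\limsup_{N\to\infty}\frac{\big|\sum_{k=1}^N\cos2\pi n_kx\big|}{\sqrt{N\log\log N}}=\frac1{\sqrt6}\qquad\text{for almost all }x.
$$
Moreover, $N^{-1/2}\sum_{k=1}^N\cos2\pi n_kx$ converges in distribution to the centered normal law with variance $1/12$.
\end{theorem}

The same accuracy is typical in the Salem--Zygmund model, even for the empirical process.

\begin{theorem}\label{th3}
Let $\xi_1,\xi_2,\dots$ be independent fair signs, and let $(n_k)_{k\ge1}$ consist of the odd positive integers and the numbers $2n$ with $\xi_n=1$. For almost every realization of the signs there are a Kiefer process and, for every $f$, a Wiener process such that
$$
\Delta_N^*(1/\sqrt6)=O(\sqrt N)\qquad\text{and}\qquad\Delta_N(\|f\|/\sqrt6)=O(\sqrt N)\qquad\text{a.s.}
$$
\end{theorem}

Faster growth allows a smaller error. We call a $C^1$ function $\varphi$ \emph{regular} if, for large $s$, the function $L(s)=s\varphi'(s)$ is non-decreasing and unbounded, and $L(s)s^{-\beta}$ is non-increasing for some $\beta<1$. We set
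$$
r(N)=\varphi'(N)^{-1/2},\qquad r^*(N)=r(N)\,(\log L(N))^{3/2}.
$$

\begin{theorem}\label{th4}
Let $\varphi$ be regular and let $f$ be given.
\begin{enumerate}
\item[(i)] If $\log n_N=O(\varphi(N))$, then for all $\sigma>0$ and all Wiener and Kiefer processes
$$
\limsup_{N\to\infty}\frac{\Delta_N(\sigma)}{r(N)}>0\qquad\text{and}\qquad\limsup_{N\to\infty}\frac{\Delta^*_N(\sigma)}{r^*(N)}>0\qquad\text{a.s.}
$$
\item[(ii)] There is a sequence with $n_k\sim e^{\varphi(k)}$ such that, for suitable processes,
$$
\Delta_N(\|f\|)=O(r(N))\qquad\text{and}\qquad\Delta_N^*(1)=O(r^*(N))\qquad\text{a.s.}
$$
\end{enumerate}
\end{theorem}

For $\varphi(s)=s^\beta$ we get the rates stated in the abstract. For example, for the numbers $2^a3^b$ in increasing order the error cannot be $o(N^{1/4})$. Theorems \ref{th1} and \ref{th4} also show exactly how much growth \eqref{asip} requires.

\begin{corollary}\label{co1}
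Let $h(k)>0$. A sequence satisfying \eqref{asip} and $n_k\le h(k)$ for all large $k$ exists if and only if $\log h(k)/\log k\to\infty$.
\end{corollary}

We add some remarks before the proofs. For random frequencies, Wiener approximations with error far below $\sqrt N$ are known without any growth condition; see for example \cite{bbr}. There $x$ is fixed and the randomness comes from the sequence. Fubini's theorem transfers each single almost sure consequence, such as the LIL, to a typical fixed sequence and almost all $x$. Theorem \ref{th1} shows that the approximation itself does not transfer. The reason is that the first $N$ partial sums essentially depend on $O(\log n_N)$ digits of $x$, while about $\sum_{k\le N}r(k)^{-2}$ digits are needed to describe a Wiener path with accuracy $r$.

Several ideas in the proofs come from elsewhere. Blockwise coupling goes back to Berkes and Philipp \cite{bp}, and the link between small balls and covering numbers to Kuelbs and Li \cite{kl}. Our second moment argument is related to Wyner's soft covering lemma \cite{wy}. The use of Weil's bound to compare shifted Legendre symbols with random signs is due to Davenport and Erd\H os \cite{de}. It was applied to the values of Fekete polynomials and mixed character sums in \cite{cgps,klm,bks}. Those papers treat one prime modulus at a time. The overlapping moduli in \eqref{an} allow us to follow one infinite series through all scales.

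We do not know the best constants in our estimates. We also have no explicit example for the statement on $\Delta_N^*$ in Theorem \ref{th3}.

\section{The probabilistic model}\label{secmodel}

We treat two cases together. In the Wiener case, $G=W$, $E=C[0,1]$ and $\kappa=0$. In the Kiefer case, $G(s)=\K(s,\cdot)$, $E=C([0,1]^2)$ and $\kappa=3/2$, and $|G(s)|$ means the supremum over $t$. Let $\nu$ be the law on $E$ of $(G(s))_{0\le s\le1}$. For a process $X$ of either type we define the blocks
$$
X_i(s)=2^{-i/2}\big(X(2^i(1+s))-X(2^i)\big),\qquad0\le s\le1,\quad i\ge0.
$$
The blocks $G_i$ of $G$ are independent and have law $\nu$.

The process $X$ to be approximated depends on $x$, and possibly on a random parameter $\omega$ which determines the series. Let $U_0,U_1,\dots$ be independent uniform variables, independent of $(\omega,x)$. We first replace $X_i$ by a nearby element $Y_i=Y_i(\omega,x,U_i)$ of $E$ whose law is almost $\nu$. For this we take a \emph{reference pair} $(v,G_0)$, where $v$ is a random vector, and a vector $v'$ built from the data of the $i$-th block. Then we \emph{sample $Y_i$ from $v'$}: we draw it from the conditional law of $G_0$ given $v=v'$. All additional randomness is taken from $U_i$. The total variation distance between the laws of $(v',Y_i)$ and $(v,G_0)$ equals that between the laws of $v'$ and $v$. The same holds when we sample independently from several vectors.

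In two of our three applications the choice is as follows. Let $\ell=\ell_i$ be a positive integer. Let $\Pi g$ be the vector of values of $g$ on the grid of mesh $1/\ell$ in $[0,1]$ or $[0,1]^2$. With independent standard normal vectors $\zeta,\zeta'$ we put
\begin{equation}\label{grid}
v=\Pi G_0+\zeta/\ell,\qquad v'=\Pi X_i+\zeta'/\ell.
\end{equation}

The $Y_i$ are dependent. We therefore fix countable Borel partitions $\mathcal Q_i$ of $E$ and record only the cell $Z_i\in\mathcal Q_i$ which contains $Y_i$. The amount of information in a partition is measured by
$$
H(\mathcal Q)=\sum_{A\in\mathcal Q}\nu(A)^{3/4}\ge1.
$$
We will see that if this amount is small enough, the $Z_i$ agree eventually with independent variables. For $A\in\mathcal Q_i$, and for a word $a=(A_k,\dots,A_i)$ with $A_j\in\mathcal Q_j$, we write
$$
\pi_i(x,A)=\p(Y_i\in A\mid\omega,x),\qquad g_a(x)=\prod_{j=k}^i\pi_j(x,A_j),\qquad\nu(a)=\prod_{j=k}^i\nu(A_j).
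$$
Empty products are $1$.

Section \ref{prel} collects known results. Section \ref{aux1} contains the general lemmas. In Sections \ref{aux2} and \ref{aux3} we check their hypotheses for the random sequences and for \eqref{an}. The theorems are proved in Section \ref{secproofs}. Positive constants $c,C$ may change from line to line, and estimates involving $i$ are meant for large $i$.

\section{Preliminaries}\label{prel}

Put $\psi(\ve)=-\log\nu\{g:\|g\|_\infty\le\ve\}$. For the first two lemmas see \cite{ls}.

\begin{lemma}\label{small}
For $0<\ve\le1/2$ we have $\psi(\ve)\asymp\ve^{-2}(\log(1/\ve))^{2\kappa}$.
\end{lemma}

The Kiefer case follows from the corresponding estimate for the Brownian sheet, completed by Talagrand \cite{tal}. Indeed, the sheet is $\K(s,t)+tW(s)$ with $\K$ and $W$ independent.

\begin{lemma}[Anderson, Cameron--Martin, Borell]\label{gauss}
Let $\mathcal B$ and $\mathcal U$ be the closed unit balls of $E$ and of the Cameron--Martin space of $\nu$. Let $\Phi$ be the standard normal distribution function. Then for every bounded function $v$, every $j\ge0$ and every $h\in j\,\mathcal U$,
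\begin{gather*}
\nu\{g:\|g-v\|_\infty\le\ve\}\le e^{-\psi(\ve)},\qquad\nu(h+\ve\mathcal B)\ge e^{-j^2/2-\psi(\ve)},\\
\nu(j\,\mathcal U+\ve\mathcal B)\ge\Phi\big(j+\Phi^{-1}(e^{-\psi(\ve)})\big).
\end{gather*}
\end{lemma}

\begin{lemma}[Koml\'os--Major--Tusn\'ady \cite{kmt}]\label{kmt}
Independent uniform points $y_1,\dots,y_N$ can be coupled with a Kiefer process so that, with probability $1-O(1/N)$,
$$\sup_{s\le N}\sup_t\Big|\sum_{k\le s}\I_t(y_k)-\K(s,t)\Big|\le C\log^2N.$$
\end{lemma}

\begin{lemma}[Goldstein \cite{go}]\label{gold}
Let $(Z_i)$ and $(Z_i')$ be random sequences with values in countable sets. Suppose that the total variation distance between the laws of $(Z_i)_{i\ge k}$ and $(Z_i')_{i\ge k}$ tends to $0$ as $k\to\infty$. Then the sequences can be coupled so that a.s.\ $Z_i=Z_i'$ for all large $i$.
\end{lemma}

The next lemma can be found in \cite[Chapters 3, 11 and 12]{ik}. We write $\chi_q(n)=(\frac nq)$.

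\begin{lemma}\label{weil}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(i)] (Gauss) We have $\chi_p(n)=\frac{\tau_p}p\sum_{u\bmod p}\chi_p(u)e(-nu/p)$, where $\tau_p^2=\pm p$.
\item[(ii)] (Weil) If $F$ is monic of degree $k$ and is not the square of a polynomial modulo $p$, then $|\sum_{n\bmod p}\chi_p(F(n))e(un/p)|\le k\sqrt p$ for every integer $u$.
\item[(iii)] (P\'olya--Vinogradov) For odd squarefree $q>1$, the sum of $\chi_q$ over any interval is $O(\sqrt q\log q)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{gcd}
Let $g,h$ be $1$-periodic, bounded by $1$ and of variation at most $10$ on $[0,1]$. For any set $\mathcal N$ of $M\ge2$ positive integers,
$$
\int_0^1\!\!\int_0^1\Big(\frac1M\sum_{n\in\mathcal N}g(nx)h(ny)-\int_0^1g\int_0^1h\Big)^2dx\,dy\ll\frac{\log^2M}M.
$$
\end{lemma}

\begin{proof}
The Fourier coefficients of $g$ and $h$ are $O(1/|j|)$. Hence the terms with indices $m$ and $n$ have covariance $O(1/(ab))$, where $m/n=a/b$ in lowest terms. For fixed $n$ these fractions are distinct. Those with $ab>M$ contribute $O(1)$, and the others contribute $O(\log^2M)$.
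\end{proof}

We also use the standard bounds for increments of $W$ and $\K$ (see \cite[Chapter 1]{cr}), and Khinchin's estimate (see \cite{kn})
\begin{equation}\label{khin}
\sup_t\Big|\sum_{n\le N}\I_t(nx)\Big|=O(\log^2N)\qquad\text{for almost all }x.
\end{equation}
Finally, $f(y)=-\int_{(0,1)}\I_t(y)\,df(t)$ for all but countably many $y$. So the bounded linear map
\begin{equation}\label{lambda}
\Lambda g(s)=-\|f\|^{-1}\int_{(0,1)}g(s,t)\,df(t)
\end{equation}
takes $\sum_{k\le s}\I_t(n_kx)$ to $\|f\|^{-1}\sum_{k\le s}f(n_kx)$ for almost all $x$. It takes a Kiefer process to a Wiener process.

\section{Sequences of random variables}\label{aux1}

We state four lemmas and then prove them. The first gives all our lower bounds. In the Kiefer case, $\Delta$ is to be read as $\Delta^*$.

\begin{lemma}\label{count}
Let $\sigma>0$, and let $\ve_i\gg2^{-\beta i/2}$ with $\beta<1$. Almost surely, for all large $I$,
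$$
\sum_{I/2\le i<I}\psi(3\ve_i)\,\mathbf 1\big\{\Delta_{2^{i+1}}(\sigma)\le\sigma\ve_i2^{i/2}\big\}\le5\log n_{2^I}.
$$
\end{lemma}

\begin{lemma}\label{part}
For every $\ve>0$ there is a partition $\mathcal Q$ of $E$ into sets of diameter at most $6\ve$ with $H(\mathcal Q)\le Ce^{\psi(\ve)}$. There is also a partition $\mathcal Q^\circ$ into sets of uniformly bounded diameter with $H(\mathcal Q^\circ)\le2^{1/48}$.
\end{lemma}

\begin{lemma}\label{couple}
Suppose that the cells of $\mathcal Q_i$ have diameter at most $d_i$, where $d_i>0$, and that $\|X_i-Y_i\|_\infty=O(d_i)$ a.s. Suppose that there are integers $0\le m_i\le i$ and numbers $\theta_i>0$ such that
\begin{equation}\label{hyp}
\E\sum_c\Big|\int_0^1g_c(x)g_a(x)\big(\pi_i(x,A)-\nu(A)\big)\,dx\Big|\le\theta_i
\end{equation}
for all $A\in\mathcal Q_i$ and all words $a=(A_k,\dots,A_{i-1})$ with $i-m_i\le k\le i$. Here $c$ runs through all words $(A_0,\dots,A_{i-m_i-1})$. If
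\begin{equation}\label{series}
\sum_i\theta_i^{1/4}\prod_{j=i-m_i}^iH(\mathcal Q_j)<\infty,
\end{equation}
then for almost every $\omega$ the process $G$ can be defined on an extension of the unit interval so that
$$
\sup_{s\le N}|X(s)-G(s)|=O\Big(\sum_{2^i\le N}2^{i/2}d_i\Big)\qquad\text{a.s.}
$$
\end{lemma}

\begin{lemma}\label{close}
Let $Y_i$ be sampled according to \eqref{grid}, with $\ell_i\ge i^{1/100}$. Suppose that the total variation distances between the laws of $v$ and $v'$ are summable in $i$. Suppose also that the largest oscillation of $X_i$ on a cell of the grid is a.s.\ $O(1)$. Then $\|X_i-Y_i\|_\infty=O(1)$ a.s.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{count}]
Let $N=2^I$. We construct a deterministic list of $O(N^2n_N)$ paths.

In the Wiener case, the map $x\mapsto(f(n_kx))_{k\le N}$ has total variation $O(Nn_N)$ in the $\ell^1$ norm. So there are $O(Nn_N)$ paths such that, for every $x$, the partial sums up to time $N$ stay within $1$ of one of them. In the Kiefer case we use the paths $\sum_{k\le s}\I_{\lfloor Nt\rfloor/N}(n_kx)$, $s\le N$. They change only when some $Nn_kx$ is an integer, so there are at most $N^2n_N$ of them. Almost surely, rounding $t$ in this way changes $\K(s,t)$ by $O(\log N)$, uniformly for $s\le N$.

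Let $v$ be the path belonging to $x$, divided by $\sigma$, and let $v_i$ be its blocks. If $I$ is large, $I/2\le i<I$ and $\Delta_{2^{i+1}}(\sigma)\le\sigma\ve_i2^{i/2}$, then
$$\|G_i-v_i\|_\infty\le2\ve_i+O(I2^{-i/2})\le3\ve_i.$$
For a fixed path $v$, the events $F_i=\{\|G_i-v_i\|_\infty\le3\ve_i\}$ are independent. By Lemma \ref{gauss}, $\p(F_i)\le e^{-\psi(3\ve_i)}$. Hence
$$
\E\exp\Big(\sum_{I/2\le i<I}\psi(3\ve_i)\mathbf 1_{F_i}\Big)\le2^I=N.
$$
By Markov's inequality, the probability that the sum exceeds $5\log n_N$ for some path of the list is $O(N^3n_N^{-4})=O(2^{-I})$. The Borel--Cantelli lemma completes the proof. The joint law of $x$ and $G$ has played no role.
\end{proof}

\begin{proof}[Proof of Lemma \ref{part}]
Write $\psi=\psi(\ve)$ and $E_j=j\,\mathcal U+\ve\mathcal B$ for $j=0,1,\dots$. By Lemma \ref{gauss}, a subset of $j\,\mathcal U$ with mutual distances greater than $2\ve$ has at most $e^{j^2/2+\psi}$ points. So $E_j$ is covered by that many balls of radius $3\ve$. Since $\Phi(-y)\le e^{-y^2/2}$ for $y\ge0$, the same lemma gives
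$$
\nu(E\setminus E_j)\le\exp\big(-\tfrac12(j-\sqrt{2\psi})_+^2\big)\le e^{-j^2/4+\psi}.
$$
Take $E_0$ as one cell. For $j\ge1$, split $E_j\setminus E_{j-1}$ according to the covering of $E_j$. Split the remaining null set into countably many small sets. H\"older's inequality gives
$$
H(\mathcal Q)\le1+\sum_{j\ge1}\big(e^{j^2/2+\psi}\big)^{1/4}\big(e^{-(j-1)^2/4+\psi}\big)^{3/4}\le Ce^\psi.
$$
To obtain $\mathcal Q^\circ$, take $\ve=1$ and merge finitely many cells into one, so that the other cells contribute at most $2^{1/48}-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{couple}]
For fixed $\omega$, a word $b$ has probability $\pi(b)=\int_0^1g_b$. Let
$$\delta_{k,i}=\sum_{b=(A_k,\dots,A_i)}(\nu(b)-\pi(b))_+,\qquad\delta_{k,k-1}=0.$$
This is the total variation distance between the law of $(Z_k,\dots,Z_i)$ and the product law induced by $\nu$. For $b=(A_k,\dots,A_{i-1})$ and $A\in\mathcal Q_i$ we have
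$$
(\nu(bA)-\pi(bA))_+\le\nu(A)(\nu(b)-\pi(b))_++\min\big\{\nu(bA),\,|\pi(bA)-\pi(b)\nu(A)|\big\}.
$$
Write $b=ca$, where $a$ contains the letters with index at least $i-m_i$. Summing first over $c$ gives
$$
\delta_{k,i}\le\delta_{k,i-1}+\sum_{a,A}\min\Big\{\nu(aA),\ \sum_c|\pi(caA)-\pi(ca)\nu(A)|\Big\}.
$$
The inner sum has expectation at most $\theta_i$. This follows from \eqref{hyp} and the triangle inequality, on summing out the letters with index below $k$. Since $\min(y,z)\le y^{3/4}z^{1/4}$, we see that $\E\delta_{k,i}-\E\delta_{k,i-1}$ is at most the $i$-th term of \eqref{series}.

As $i\to\infty$, $\delta_{k,i}$ increases to the distance $\delta_k$ between the law of $(Z_i)_{i\ge k}$ and the product law. Thus $\E\delta_k\to0$. Since $\delta_k$ is non-increasing, $\delta_k\to0$ for almost every $\omega$.

Fix such an $\omega$, for which moreover $\|X_i-Y_i\|_\infty=O(d_i)$ a.s. By Lemma \ref{gold}, an extension carries independent cells $Z_i'$, with $\p(Z_i'=A)=\nu(A)$, such that $Z_i'=Z_i$ eventually. Given all these variables, draw the $G_i$ independently, each from $\nu$ conditioned on $Z_i'$. Then the $G_i$ are independent with law $\nu$, and $\|Y_i-G_i\|_\infty\le d_i$ eventually. Together with an independent piece on $[0,1]$, they are the blocks of a process $G$. Adding the errors of the blocks proves the lemma.
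\end{proof}

\begin{proof}[Proof of Lemma \ref{close}]
With probability $1-O(e^{-c\ell})$, all entries of $v-\Pi G_0$ and $v'-\Pi X_i$ are at most $1$ in absolute value, and $G_0$ oscillates by at most $1$ on each cell. The statements about $(v,G_0)$ transfer to $(v',Y_i)$ with a summable loss of probability. Now use the Borel--Cantelli lemma and the triangle inequality.
\end{proof}

\section{Random sequences}\label{aux2}

In this section $N=2^i$. The parameter $\omega=(\omega_i)$ has independent coordinates, and $Y_i$ depends on $\omega$ only through $\omega_i$. For fixed $x,y$, consider the pair $(Y_i(\omega,x,U_i),Y_i(\omega,y,U_i'))$, where $U_i'$ is an independent copy of $U_i$. Let $\eta_i$ be the total variation distance of its law from $\nu\otimes\nu$, integrated over $(x,y)\in[0,1]^2$.

\begin{lemma}\label{pair}
Condition \eqref{hyp} holds with $m_i=i$ and $\theta_i=\sqrt{3\eta_i}$, for any partitions.
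\end{lemma}

\begin{proof}
The word $c$ is empty. The function $g_a$ is bounded by $1$ and independent of $\omega_i$. So the second moment of the integral in \eqref{hyp} is at most
$$
\int_0^1\!\!\int_0^1\big|\E\,(\pi_i(x,A)-\nu(A))(\pi_i(y,A)-\nu(A))\big|\,dx\,dy\le3\eta_i.\qedhere
$$
\end{proof}

\begin{lemma}\label{signs}
Let $X(s)=\sum_{n\le s}\xi_n\I_t(nx)$, and sample $Y_i$ according to \eqref{grid} with $\ell=(i+1)^2$. Then $\eta_i\ll2^{-i/3}$, and $\|X_i-Y_i\|_\infty=O(1)$ a.s.
\end{lemma}

\begin{proof}
The vector $(\Pi X_i(x),\Pi X_i(y))$ has dimension $D\ll\ell^2$. It is a sum of $N$ independent terms with entries bounded by $N^{-1/2}$. For a Borel set $A\subset\mathbb R^D$ and a standard normal $\zeta\in\mathbb R^D$, put $F(z)=\p(z+\zeta/\ell\in A)$. The partial derivatives of $F$ of order at most $3$ are $O(\ell^3)$, uniformly in $A$.

Replace the signs one at a time by standard normal variables. By Taylor's formula, this changes the expectation of $F$ by $O(\ell^3D^3N^{-1/2})$ in total. Next, let $z_0,z_1$ be independent centered Gaussian vectors. Differentiating $\E F(\sqrt{1-\lambda}\,z_0+\sqrt\lambda\,z_1)$ in $\lambda$ shows that $|\E F(z_0)-\E F(z_1)|$ is $O(\ell^3)$ times the sum of the absolute differences of the covariances. Apply Lemma \ref{gcd} to $(g,h)=(\I_t\I_{t'},1)$ and $(\I_t,\I_{t'})$. It shows that each of our covariances differs by $O(iN^{-1/2})$, in $L^2(dx\,dy)$, from that of two independent copies of $\Pi G_0$.

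Hence the integrated total variation distance between $(v'(x),v'(y))$ and two independent copies of $v$ is $O(i^CN^{-1/2})$. This proves the bound for $\eta_i$ and the first hypothesis of Lemma \ref{close}.

Now fix $x$ satisfying \eqref{khin}. The difference of two values of $X_i$ in one grid cell is a linear form in the signs with variance $O(1/\ell)$. As $X_i$ is piecewise constant in $s$ and piecewise linear in $t$, it suffices to consider $O(N^4)$ such differences, including one-sided limits. By Hoeffding's inequality, they are all at most $1$ with probability $1-O(N^4e^{-ci^2})$. So Lemma \ref{close} applies.
\end{proof}

Next let $\varphi$ be regular. Then $\varphi(k)/\log k\to\infty$ and $\varphi'(k)\to0$. For $k\ge k_0$, the interval $[e^{\varphi(k)},e^{\varphi(k+1)})$ contains at least $e^{\varphi(k)/2}$ integers. Choose $n_k$ uniformly among them, independently for different $k$, and put $n_k=k$ for $k<k_0$. For large $k_0$ the sequence is increasing, and $n_k\sim e^{\varphi(k)}$.

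\begin{lemma}\label{freq}
For $X(s)=\sum_{k\le s}\I_t(n_kx)$ one can choose $Y_i$ such that $\eta_i\ll e^{-\varphi(2^i)/5}$ and $\|X_i-Y_i\|_\infty=O(i^22^{-i/2})$ a.s.
\end{lemma}

\begin{proof}
Divide $[0,1)$ into $N^3$ equal intervals. For $N<k\le2N$, let $y_k'$ be a uniform random point of the interval containing $\langle n_kx\rangle$, chosen independently. Sample $Y_i$ from $v'=(y_k')$, using the rescaled coupling of Lemma \ref{kmt} as the reference pair.

Apply Lemma \ref{gcd} to the indicators of each of the $N^6$ pairs of intervals, and sum over $k$. We find that the integrated total variation distance between $(v'(x),v'(y))$ and $2N$ independent uniform points is
$$\ll N^7\varphi(N)e^{-\varphi(N)/4}\ll e^{-\varphi(N)/5}.$$
This bounds $\eta_i$. It also shows that, with probability $1-O(1/N)$, the estimate of Lemma \ref{kmt} holds for the $y_k'$ and no two of them lie in the same interval. In that case the counting functions of the $y_k'$ and of the $\langle n_kx\rangle$ differ by at most $1$. The Borel--Cantelli lemma finishes the proof.
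\end{proof}

\section{The explicit sequence}\label{aux3}

Now there is no $\omega$. We take $X(s)=\sqrt2\sum_{n\le s}a_n\cos2\pi nx$. We sample $Y_i$ according to \eqref{grid}, where $\ell_i$ is the least power of $2$ which is at least $\max(1,i^{1/100})$. For large $i$ put
$$
N=2^i,\qquad B=2^{\sqrt i},\qquad m=m_i=\lceil100\log_2i\rceil,\qquad\mathcal J=(2^{i-m},2^{i+1}].
$$
The window $\mathcal J$ meets at most two of the ranges in \eqref{an}, and their moduli have a prime $p$ in common. Thus $a_n=\chi_p(n)c_n$ on $\mathcal J$. On each of at most two subintervals, $c_n=\chi_{p'}(n)$ for another prime $p'$. By Bertrand's postulate,
\begin{equation}\label{size}
B\sqrt N\le p,\,p'\le B^C\sqrt N.
\end{equation}
For complex weights $w$ supported in $\mathcal J$ we write
$$
T_w(x)=\re\sum_na_nw_ne(nx),\qquad V=\sum_n|w_{n+1}-w_n|,\qquad|w|^2=\sum_n|w_n|^2.
$$
If $w$ is the indicator of an interval $J$ of $|J|$ integers, we write $T_J$.

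\begin{lemma}\label{char}
If $V\le i^{101}N^{-1/2}$ and $|w|\le i^{1/8}$, then
\begin{equation}\label{cf}
\int_0^1\exp(\mathrm iT_w(x))\,dx=e^{-|w|^2/4}+O\big(\exp(-i^{1/3})\big).
\end{equation}
For every fixed integer $\rho\ge1$ and every interval $J\subset\mathcal J$,
\begin{equation}\label{mom}
\int_0^1T_J(x)^{2\rho}\,dx\ll|J|^\rho+N^{\rho-1/6}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{weil}(i), for every integer $a$,
$$
T_w(x+a/p)=\sum_{u\bmod p}b_u(x)\chi_p(a+u),\qquad b_u(x)=\re\frac{\tau_p}p\sum_nc_nw_ne\big(n(x-u/p)\big).
$$
Expand $c_n$ in the same way and sum by parts. This gives
$$
|b_u(x)|\ll V\sum_{p'}\frac1{\sqrt{pp'}}\sum_{u'\bmod p'}\min\Big\{N,\ \operatorname{dist}\Big(x-\frac up-\frac{u'}{p'},\mathbb Z\Big)^{-1}\Big\}.
$$
The points $u/p+u'/p'$ run through the multiples of $1/(pp')$ modulo one. By \eqref{size},
\begin{equation}\label{bu}
\sum_u|b_u|\ll VB^C\sqrt N,\qquad\max_u|b_u|\ll V\sqrt N/B.
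\end{equation}

Next consider $Q(x)=\sum_ub_u(x)^2$. By orthogonality,
$$
2Q(x)=\sum_{n\equiv n'\ (p)}c_nc_{n'}w_n\overline{w_{n'}}\,e((n-n')x)\pm\re\sum_{n\equiv-n'\ (p)}c_nc_{n'}w_nw_{n'}\,e((n+n')x).
$$
The constant term is $|w|^2+O(V^2\sqrt N)$, where the error comes from the zeros of $c_n$. The other frequencies are the $O(\sqrt N)$ numbers $kp$ with $0<|kp|\le4N$. By \eqref{size}, none of them is divisible by a prime $p'$. Each coefficient consists of $O(1)$ sums of $\chi_{p'}(n)\chi_{p''}(n-kp)$, with weights of variation $O(V^2)$. If $p'=p''$, this product has sum $-1$ over a period. If $p'\ne p''$, it is a translate of $\chi_{p'p''}$, by the Chinese remainder theorem, and Lemma \ref{weil}(iii) applies. In both cases the coefficient is $O(V^2B^C\sqrt N)$. Therefore
\begin{equation}\label{var}
\big\|Q-|w|^2/2\big\|\ll V^2B^CN^{3/4}\ll V^2N^{4/5}.
\end{equation}

Let $\xi_u$ be independent fair signs. Expand the $k$-th power and apply Lemma \ref{weil}(ii) to the products $\prod_j(a+u_j)$ which are not squares. For every $x$ and $k$ we get
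\begin{equation}\label{compare}
\frac1p\sum_{a\bmod p}T_w(x+a/p)^k=\E\Big(\sum_ub_u\xi_u\Big)^k+O\Big(\frac k{\sqrt p}\Big(\sum_u|b_u|\Big)^k\Big).
\end{equation}
For even $k$, the expectation is at most $(kQ)^{k/2}$ by Khinchin's inequality. Note that averaging over $a$ does not change integrals over $x$.

If $w$ is the indicator of $J$, then $Q\ll B^CN$ by \eqref{bu}. So \eqref{var} gives $\int_0^1Q^\rho\ll|J|^\rho+(B^CN)^{\rho-1}N^{4/5}$. Integrating \eqref{compare} with $k=2\rho$ proves \eqref{mom}.

Under the hypotheses of \eqref{cf} we have $\sum|b_u|\le B^C$ and $\max|b_u|\le B^{-1/2}$. By \eqref{var}, $|Q(x)-|w|^2/2|\le N^{-1/10}$ outside a set of measure $O(N^{-1/10})$. Fix $x$ outside this set, and an even integer $K\in[i^{1/3},i^{1/3}+2]$. For $k\le K$ the error in \eqref{compare} is $O(N^{-1/5})$, since $B^{CK}=N^{o(1)}$. Moreover, $(KQ)^{K/2}/K!\le e^{-K}$, since $Q\le i^{1/4}$. We use $|\exp(\mathrm iy)-\sum_{k<K}(\mathrm iy)^k/k!|\le y^K/K!$ for both sides of \eqref{compare} and obtain
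$$
\frac1p\sum_{a\bmod p}\exp\big(\mathrm iT_w(x+a/p)\big)=\prod_u\cos b_u+O(e^{-K})=e^{-Q/2}+O(Q/B+e^{-K}).
$$
Integration over $x$ gives \eqref{cf}.
\end{proof}

\begin{lemma}\label{osc}
For almost all $x$, the largest oscillation of $X_i$ on a cell of the grid is $O(1)$.
\end{lemma}

\begin{proof}
Consider the dyadic subintervals $J$ of $(N,2N]$ of length $N/(\ell_i2^k)\ge N^{9/10}$, where $k\ge0$. By \eqref{mom} with $\rho=201$, they all satisfy $|T_J|\le\sqrt N/(k+1)^2$ outside a set of measure
$$
\ll\sum_k\ell_i2^k(k+1)^{4\rho}\big((\ell_i2^k)^{-\rho}+N^{-1/6}\big)\ll i^{-2}.
$$
An initial segment of a grid cell is a union of at most one such interval for each $k$, and of one interval of length at most $2N^{9/10}$. It remains to treat these short intervals.

On $(N,2N]$ we have $a_n=\chi_q(n)$ with a single modulus $q=pp'$. By Lemma \ref{weil}(ii) and the Chinese remainder theorem,
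$$\Big|\sum_{n\bmod q}\chi_q(n(n+h))e(un/q)\Big|^2\le16\,q\gcd(h,q).$$
For $1\le l\le q$, Parseval's identity on $[0,1]$ and then modulo $q$ gives
\begin{align*}
\sum_{M\bmod q}\int_0^1\Big|\sum_{n=M+1}^{M+l}\chi_q(n)e(nx)\Big|^4dx&=\sum_{|h|<l}\ \sum_{M\bmod q}\Big|\sum_{n=M+1}^{M+l-|h|}\chi_q(n(n+|h|))\Big|^2\\
&\ll ql^2+ql\sum_{0<h<l}\gcd(h,q)\ll ql^2.
\end{align*}
Consider the intervals $(M+j2^k,M+(j+1)2^k]$ with $1\le2^k\le2N^{9/10}$ and $0\le j\le2q/2^k$. By averaging, there is an integer $M\in(-q,0]$ for which their fourth moments add up to $O(qN^{9/10})$. Each short interval in $(N,2N]$ is a disjoint union of $O(i)$ of them. Hence the maximum over short intervals satisfies
$$\int_0^1\max_JT_J^4\,dx\ll i^4qN^{9/10}\ll N^{2-1/20}.$$
Now apply Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{local}
We have $\|X_i-Y_i\|_\infty=O(1)$ a.s. For any partitions, \eqref{hyp} holds with $\theta_i\ll2^{-m_i/5}$.
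\end{lemma}

\begin{proof}
Put $h=2^{m/2}/N$ and fix $0<t\le h$. Collect the vectors $\Pi X_j(x)$ and $\Pi X_j(x+t)$, for $i-m\le j\le i$, into one vector $\mathbf x$. Its dimension $D$ is at most $i^{1/50}$. Define a Gaussian vector $\mathbf g$ by replacing $a_ne(nx)$ in $\mathbf x$ by independent standard complex normal variables $\gamma_n$. Thus $a_n\cos2\pi n(x+t)$ becomes $\re(\gamma_ne(nt))$.

For $z\in\mathbb R^D$, the scalar product $z\cdot\mathbf x$ has the form $T_w(x)$, and $z\cdot\mathbf g$ has variance $|w|^2/2$. Here
$$
|w|\le\sqrt{2D}\,|z|,\qquad V\ll\sqrt D\,|z|\,2^{m/2}N^{-1/2}(1+Nt).
$$
So \eqref{cf} applies for $|z|\le i^{1/9}$. Now add the noise from \eqref{grid}, independently in all coordinates, to $\mathbf x$ and to $\mathbf g$. By Fourier inversion, the two resulting densities differ by at most
$$
(C\ell_i)^D\Big(\exp(-i^{1/3})+\exp\big(-i^{2/9}/(4\ell_i^2)\big)\Big)\le\exp(-i^{1/5}).
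$$
The Gaussian density has mass $O(De^{-ci^2})$ outside $[-i,i]^D$. Hence the total variation distance between the two noisy vectors is at most
\begin{equation}\label{tv}
\exp(-i^{1/6}).
\end{equation}
In $\mathbf g$, the part corresponding to any one $\Pi X_j$ has exactly the law of $\Pi G_0$. So Lemmas \ref{close} and \ref{osc} give the first assertion.

For the second assertion put $\phi(x)=g_a(x)(\pi_i(x,A)-\nu(A))$. The integral of $\phi(x)\phi(x+t)$ is the expectation of a function of the noisy vector, and this function is bounded by $1$. By \eqref{tv} we may compute it with $\mathbf g$, in which different blocks are independent. In the $i$-th block of $\mathbf g$, the increments over the grid intervals $J$ form independent Gaussian pairs. Their correlations satisfy
$$\Big||J|^{-1}\sum_{n\in J}\cos2\pi nt\Big|\le\frac{\ell_i}{Nt}.$$
By expansion in Hermite polynomials, the same bound holds for the covariance of a $[0,1]$-valued function of the first members of these pairs and such a function of the second members. In the Gaussian model, $\pi_i(\cdot,A)$ has mean $\nu(A)$. Consequently
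$$
\Big|\int_0^1\phi(x)\phi(x+t)\,dx\Big|\ll\exp(-i^{1/6})+\min\{1,\ell_i/(Nt)\}.
$$
Integrating over $t$, we see that $\tilde\phi(x)=h^{-1}\int_0^h\phi(x+t)\,dt$ satisfies $\|\tilde\phi\|^2\ll i2^{-m/2}$.

Finally, the earlier blocks hardly change under a shift by $t\le h$. The $L^1$ distance between two translates of the noise density is at most $\ell_j$ times the length of the translation. So by Parseval's identity,
$$
\int_0^1\sum_c|g_c(x)-g_c(x-t)|\,dx\le\sum_{j<i-m}\ell_j\int_0^1|\Pi X_j(x)-\Pi X_j(x-t)|\,dx\ll\ell_i^{3/2}2^{i-m}h.
$$
This is $O(i2^{-m/2})$. Since $\sum_cg_c=1$ and $|\phi|\le1$, we conclude that
$$
\sum_c\Big|\int_0^1g_c\phi\Big|\le\sum_c\Big|\int_0^1g_c\tilde\phi\Big|+O(i2^{-m/2})\le\|\tilde\phi\|+O(i2^{-m/2})\ll2^{-m/5}.
$$
For the finitely many small $i$ we take $m_i=0$ and $\theta_i=1$.
\end{proof}

\section{Proof of the theorems}\label{secproofs}

\begin{proof}[Proof of Theorem \ref{th1}]
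We have $\gamma\ge1$, and $\log n_{2^I}\le\gamma I$ for infinitely many $I$. Let $\ve=c/\sqrt\gamma$, with $c$ so small that $\psi(3\ve)\ge50\gamma$. This is possible by Lemma \ref{small}. By Lemma \ref{count}, almost surely for all large $I$ of this kind, the inequality $\Delta_{2^{i+1}}(\sigma)\le\sigma\ve2^{i/2}$ holds for at most $I/10$ of the indices $i\in[I/2,I)$. This gives the lower bound for the limsup. If $\Delta_N(\sigma)/\sqrt N$ tended to zero in probability, the proportion of such indices would tend to $1$ in probability, which is impossible. The same argument applies to $\Delta^*_N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th2} and \ref{th3}]
Apply Lemma \ref{couple} with $\mathcal Q_i=\mathcal Q^\circ$ for all $i$. For the Jacobi symbols, Lemma \ref{local} shows that the terms of \eqref{series} are $O(2^{-m_i/20+m_i/48})=O(i^{-2})$. For the random signs, Lemmas \ref{pair} and \ref{signs} show that they are $O(2^{-i/24+i/48})$. Hence, almost surely,
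\begin{equation}\label{signed}
\sum_{n\le M}a_n\cos2\pi nx=\frac{W(M)}{\sqrt2}+O(\sqrt M),\qquad\sum_{n\le M}\xi_n\I_t(nx)=\K(M,t)+O(\sqrt M).
\end{equation}
The second relation holds for almost every realization of the signs, uniformly in $t$. Since $\langle2x\rangle$ is uniformly distributed, we may replace $x$ by $2x$ in \eqref{signed}, after a further extension.

Let $M=\lfloor n_N/2\rfloor$. By \eqref{size}, $a_n=0$ for only $o(\sqrt M)$ integers $n\le M$. We have $\sum_{n\le M}a_n=O(M^{2/3})$ by Lemma \ref{weil}(iii), and the same bound holds for almost all sequences of signs. So in both cases $M=2N/3+O(N^{2/3})$. In Theorem \ref{th3},
$$
\sum_{k\le N}\I_t(n_kx)=\sum_{n\le2M}\I_t(nx)-\frac12\sum_{n\le M}\I_t(2nx)+\frac12\sum_{n\le M}\xi_n\I_t(2nx)+O(1).
$$
The first two sums on the right are negligible by \eqref{khin}. Replacing $M$ by $2N/3$ changes $\K(M,t)$ by $O(N^{1/3}\log N)$ a.s. Moreover, $\frac12\K(2s/3,t)$ is $1/\sqrt6$ times a Kiefer process. This proves the bound for $\Delta_N^*$, and the map \eqref{lambda} gives the bound for $\Delta_N$.

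In Theorem \ref{th2} we have in the same way
$$
\sum_{k\le N}\cos2\pi n_kx=\frac12\sum_{n\le M}a_n\cos4\pi nx+O\big(|\sin2\pi x|^{-1}\big)+o(\sqrt N).
$$
The Wiener approximation follows from \eqref{signed}, with variance $\frac14\cdot\frac12\cdot\frac23=\frac1{12}$. The LIL follows from the LIL for $W$. For the CLT, let $2^i<M\le2^{i+1}$. Apply \eqref{cf} with $w_n=zM^{-1/2}$ on $(2^{i-m_i},M]$, where $z\in\mathbb R$ is fixed. The terms with $n\le2^{i-m_i}$ have $L^2$ norm $o(\sqrt M)$. Hence $M^{-1/2}\sum_{n\le M}a_n\cos2\pi nx$ is asymptotically normal with variance $1/2$, and the CLT follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
After changing $\varphi$ on a bounded interval, we may assume that $L\ge2$ and that the monotonicity conditions hold on $[1,\infty)$. Then $L(s)\le L(2s)\le2L(s)$, and
\begin{equation}\label{sumL}
\varphi(2^i)-C\le\sum_{j\le i}L(2^j)\le3\varphi(2^i)+C.
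\end{equation}
Put $\varrho_i=L(2^i)^{-1/2}(\log L(2^i))^\kappa$. Then $2^{i/2}\varrho_i$ equals $r(2^i)$ or $r^*(2^i)$, and $\varrho_i\gg2^{-\beta i/2}$. By Lemma \ref{small}, for every fixed $\lambda>0$ and all large $i$,
\begin{equation}\label{psiL}
\psi(\lambda\varrho_i)\asymp\lambda^{-2}L(2^i),
\end{equation}
with absolute implied constants.

For (i), take $\ve_i=\lambda\varrho_i$. By \eqref{sumL}, \eqref{psiL} and the monotonicity of $L$,
$$\sum_{I/2\le i<I}\psi(3\ve_i)\gg\lambda^{-2}\varphi(2^I).$$
If $\lambda$ is small, the left-hand side exceeds $5\log n_{2^I}$ for all large $I$. By Lemma \ref{count}, almost surely $\Delta_{2^{i+1}}(\sigma)>\sigma\lambda2^{i/2}\varrho_i$ for infinitely many $i$. Since $\varrho_{i+1}\asymp\varrho_i$, this proves (i).

For (ii), take the random sequence of Lemma \ref{freq}. In the Wiener case, apply the map \eqref{lambda} to $X$ and to the $Y_i$. This preserves both conclusions of that lemma. By Lemma \ref{part} and \eqref{psiL}, for a sufficiently large $\lambda$ there are partitions with $d_i=6\lambda\varrho_i$ such that $H(\mathcal Q_i)\le e^{L(2^i)/200}$ for large $i$. By Lemma \ref{pair} and \eqref{sumL}, the terms of \eqref{series} are
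$$\ll e^{-\varphi(2^i)/40}\,e^{3\varphi(2^i)/200}=e^{-\varphi(2^i)/100},$$
so the series converges. For $j\le i$ we have $\varrho_j\le2^{\beta(i-j)/2}\varrho_i$, and therefore $\sum_{j\le i}2^{j/2}d_j\ll2^{i/2}\varrho_i$. Lemma \ref{couple} now shows that almost every realization of the sequence satisfies both estimates in (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1}]
The condition is necessary by Theorem \ref{th1}. If it holds, choose a positive continuous function $L$ which increases to infinity so slowly that $L(s)s^{-1/2}$ decreases and $L(k)\log k\le\frac12\log h(k)$ for large $k$. Apply Theorem \ref{th4}(ii) with $\varphi(s)=\int_1^sL(u)\,du/u$. Then $n_k\le h(k)$ for large $k$, and $r(N)=\sqrt{N/L(N)}=o(\sqrt N)$.
\end{proof}

\end{document}
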